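\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\newtheorem{Def}{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\rb}{\bar r}

\begin{document}
\title{Motions of a charged particle near a wire carrying an alternating current of arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\hrule
\begin{abstract}
We study the Newton--Lorentz equation in the field of an infinite straight wire with current $I_0+kI(t)$, where $I$ is periodic with zero mean. For small $k$, and under non-resonance conditions, Garz\'on and Mar\`o obtained radially periodic and stable motions. We prove that radially periodic motions, and subharmonics with every small rational rotation number, exist for every $k$ and all values of the momenta with $L\ne0$. We prove stability away from the resonances of order at most three, and we show that none of these can be admitted. The allowed amplitude grows like the square root of the distance from the wire, so stable motions exist for every $k$. Finally, every non-constant current produces motions that escape from the wire.
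\end{abstract}
\hrule

\section{Introduction}
This paper deals with a non-relativistic particle of unit mass and charge in the field of a neutral, infinite, straight wire. The wire carries the current $I_0+kI(t)$, where $I$ is $T$-periodic with zero mean. The position of the particle satisfies
\begin{equation}\label{NL}
\ddot{\mathbf x}=\mathbf E(t,\mathbf x)+\dot{\mathbf x}\times\mathbf B(t,\mathbf x).
\end{equation}

For $k=0$ the problem is integrable \cite{ALP,GP}. A particle with non-zero angular momentum oscillates between two cylinders, and each value of the momenta carries a helical motion. The case $k\ne0$ was introduced by Garz\'on and Mar\`o \cite{GM}, who derived the field and proved two perturbative theorems. Let $\nu$ be the number of small radial oscillations about the helix during one period of the current. If $\nu\notin\NN$ and $|k|$ is small, the helix continues to a radially $T$-periodic motion. If moreover $\nu<1/4$ and $I\in C^4$, this motion is of twist type, hence stable and surrounded by subharmonic and quasiperiodic ones.

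Later work concerns the relativistic equation. Garz\'on and Torres \cite{GT} used degree theory to find radially periodic motions for $k$ in an explicit interval, which depends on the current and on the momenta. Xie, Xu and Zheng \cite{XXZ} studied subharmonics for a small harmonic modulation by Melnikov's method. As far as we know, all the available existence results restrict the size of $k$.

Here we remove every restriction on $k$ and $\nu$ from the existence theory. For the $T$-periodic motions we do so in the relativistic case as well. We then prove stability whenever $2\nu$ and $3\nu$ are not integers, for $I\in C^2$ and for amplitudes as large as a multiple of the square root of the radius. We also describe what happens at the excluded resonances. Lastly, we show that the confinement of all motions, which holds for $k=0$, fails for every $k\neq0$.

The starting point is that the oscillating part of the field is an outgoing wave. Far from the wire its force is much larger than the restoring force of the constant current, so estimates based on its size are of no use. However, the operator $\partial_t+\partial_r$ almost annihilates it. This gives a monotone quantity, and hence a priori bounds for all $k$. It also suggests using the phase $t-r$ as the independent variable, as is classical for plane waves \cite{LL2}.

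The other tools are known. We treat the singularity as Lazer and Solimini do \cite{LS}, and use the continuation argument of Rabinowitz \cite{Ra}. A first subharmonic comes from an estimate of critical levels in the manner of \cite{FL,FMZ}. The others come from theorems of Le Calvez \cite{LC} and Franks \cite{Fr88,Fr96}, which spare us the Morse index condition used in \cite{BZ}. The treatment of the resonances of order three and four goes back to Levi-Civita and Markeev; see \cite{Mar,Or,SM}. The escaping motions are related to the surfatron mechanism of plasma physics \cite{KD}.

The results are stated in Section \ref{sec:st}. Section \ref{sec:pot} contains the estimates on the potential, and Section \ref{sec:ham} the two Hamiltonian formulations that we use. Periodic, stable and escaping motions are treated in Sections \ref{sec:per}, \ref{sec:tw} and \ref{sec:esc}.

\section{Statement of the main results}\label{sec:st}
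The wire is the $z$-axis, $(r,\theta,z)$ are cylindrical coordinates, and the units are such that $c=1$ and $\mu_0=2\pi$. Throughout the paper
\[
I_0\ne0,\qquad I\in C^2(\RR),\qquad I(t+T)=I(t),\qquad \int_0^TI(t)\,dt=0 .
\]
We write $\Omega=2\pi/T$ and $\hat I_m=\frac1T\int_0^TI(t)e^{-im\Omega t}dt$. As in \cite{GM}, the field derives from the vector potential $-(I_0\ln r+ka(t,r))\hat z$, where
\[
a(t,r)=\int_0^\infty\frac{I\big(t-\sqrt{r^2+\tau^2}\big)}{\sqrt{r^2+\tau^2}}\,d\tau .
\]
The angular momentum $L$ and the linear momentum $p_z$ are conserved. Set
\[
W=p_z+I_0\ln r+ka(t,r),\qquad V=\frac{L^2}{2r^2}+\frac{W^2}{2}.
\]
Then \eqref{NL} reduces to $r^2\dot\theta=L$, $\dot z=W$ and
\begin{equation}\label{rad}
\ddot r=-V_r(t,r),\qquad r>0;
\end{equation}
see \cite[Section 4]{GM}. We always assume $L\neq0$.

\begin{Def}
A solution of \eqref{NL} with momenta $L,p_z$ is called an $(L,p_z)$-solution. It is
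\begin{itemize}
\item[(i)] radially periodic, or radially quasiperiodic, if $r(t)$ is so;
\item[(ii)] radially stable if, given $\epsilon>0$, every solution whose data $(\tilde r(0),\dot{\tilde r}(0),\tilde L,\tilde p_z)$ are close enough to $(r(0),\dot r(0),L,p_z)$ satisfies $|\tilde r-r|+|\dot{\tilde r}-\dot r|<\epsilon$ for all $t>0$;
\item[(iii)] a radial $(p,q)$-subharmonic about a $T$-periodic solution $r_*$ of \eqref{rad}, where $p,q\in\NN$ are coprime, if $r$ is $qT$-periodic and $r-r_*$ has exactly $2p$ zeros in $[0,qT)$.
\end{itemize}
\end{Def}
In (iii), coprimality implies that $r$ is not $lT$-periodic for $1\le l<q$.

\begin{Def}
A triplet $(\rb,L,p_z)$ is admissible if $L^2=\rb^2I_0(p_z+I_0\ln\rb)$. We associate with it the numbers
\[
\lambda=\frac{L^2}{I_0^2\rb^2},\qquad \omega=\frac{|I_0|\sqrt{1+2\lambda}}{\rb},\qquad \nu=\frac{\omega}{\Omega}.
\]
The set of strong resonances is $\mathcal R=\{j/2,\ j/3:\ j=1,2,\dots\}$.
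\end{Def}
Each pair $(L,p_z)$ belongs to exactly one admissible triplet. For $k=0$, the constant $\rb$ is the radius of the helix and $\omega$ is the frequency of small oscillations about it. The strong non-resonance condition of \cite{GM} is $\nu<1/4$.

Our first result needs neither smallness nor non-resonance.

\begin{The}\label{A}
Let $(\rb,L,p_z)$ be any admissible triplet.
\begin{itemize}
\item[(i)] For every $k\in\RR$, all $(L,p_z)$-solutions are defined for all times, and one of them is radially $T$-periodic. More precisely, there is a connected set of pairs $(k,r)$, with $r$ a $T$-periodic solution of \eqref{rad}, which contains $(0,\rb)$ and projects onto the whole $k$-axis.
\item[(ii)] For every $k\in\RR$ there are a $T$-periodic solution $r_*$ of \eqref{rad} and $h>0$ such that a radial $(p,q)$-subharmonic about $r_*$ exists for all coprime $p,q$ with $0<p/q<h$.
\end{itemize}
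\end{The}

Part (i) also holds for the relativistic equation; see Remark \ref{rel}. The second result concerns stability.

\begin{The}\label{B}
\begin{itemize}
\item[(i)] For every admissible triplet and every $\epsilon>0$ there is $\delta>0$ with the following property. If $|k|<\delta$, every solution with data $\delta$-close to $(\rb,0,L,p_z)$ satisfies $|r-\rb|+|\dot r|<\epsilon$ for all $t$, and some radially $T$-periodic $(L,p_z)$-solution satisfies the same inequality.
\item[(ii)] Given $\Lambda,d>0$, there are $\varepsilon,C>0$ such that, whenever
\[
\lambda\le\Lambda,\qquad \nu\le\Lambda,\qquad \operatorname{dist}(\nu,\mathcal R)\ge d,\qquad |k|\le\varepsilon\sqrt{\rb},
\]
there is a radially $T$-periodic and radially stable $(L,p_z)$-solution with
\begin{equation}\label{est}
|r(t)/\rb-1|+|\dot r(t)|\le C|k|/\sqrt{\rb}\qquad\text{for all }t .
\end{equation}
It is accumulated by radially quasiperiodic solutions.
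\end{itemize}
\end{The}

\begin{Rem}
For a fixed triplet, (ii) gives stability for small $k$ as soon as $\nu\notin\mathcal R$. Moreover, $0$ is at positive distance from $\mathcal R$, and $\nu\to0$ as $\rb\to\infty$ with $\lambda\le\Lambda$. Hence, for \emph{every} $k$, part (ii) applies to all triplets with $\lambda\le\Lambda$ and $\rb\ge C_\Lambda(1+k^2)$.
\end{Rem}

The next theorem shows that no point can be removed from $\mathcal R$.

\begin{The}\label{C}
Let $I\in C^\infty$, and consider an admissible triplet with $\nu=m/n$ in lowest terms, $n\le3$ and $\hat I_m\ne0$. For small $k\neq0$, equation \eqref{rad} has exactly one $T$-periodic solution $r_k$ with initial condition in a fixed small neighbourhood of $(\rb,0)$. Moreover:
\begin{itemize}
\item[(i)] if $n=1$, then $r_k$ is radially stable, but $\|r_k-\rb\|_\infty$ is of exact order $|k|^{1/3}$;
\item[(ii)] if $n=2$, then $r_k$ is hyperbolic, hence unstable;
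\item[(iii)] if $n=3$, there are momenta $(L,p_z)+O(k)$ for which the corresponding solution is unstable.
\end{itemize}
\end{The}

Finally, the confinement in Theorem \ref{B}(i) is never global.

\begin{The}\label{D}
Let $k\ne0$ and $I\not\equiv0$. For all $L\ne0$ and $p_z$, equation \eqref{rad} has uncountably many solutions such that, as $t\to+\infty$,
\[
r(t)=t+O(1),\qquad \dot r(t)\to1,\qquad \dot z(t)=I_0\ln t+O(1).
\]
\end{The}
These motions leave the range of velocities in which the Newtonian model is physically accurate, so Theorem \ref{D} is a statement about the model.

Changing the signs of $I_0,k,p_z$ leaves $V$ unchanged. In the proofs we therefore take $I_0>0$.

\section{The electromagnetic potential}\label{sec:pot}
The substitution $u=\sqrt{r^2+\tau^2}-r$ separates the phase of the wave from its amplitude:
\[
a(t,r)=b(t-r,r),\qquad b(\phi,r)=\int_0^\infty\frac{I(\phi-u)}{\sqrt{u(u+2r)}}\,du .
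\]

\begin{Pro}\label{pot}
The function $b$ is $T$-periodic with zero mean in $\phi$, and the following hold.
\begin{itemize}
\item[(i)] For $i\le2$ and $j\ge0$ the derivatives $\partial_\phi^i\partial_r^jb$ exist, are continuous, and satisfy $|\partial_\phi^i\partial_r^jb|\le C_jr^{-1/2-j}$ for all $r>0$. If $I\in C^\infty$, then $b\in C^\infty$.
\item[(ii)] As $r\to\infty$, $\sqrt r\,b_\phi$ converges uniformly to a continuous periodic function $F(\phi)$ with zero mean. If $I\not\equiv0$, then $F\not\equiv0$.
\item[(iii)] For $m\ge1$, the $m$-th Fourier coefficient of $a(\cdot,r)$ is $-\frac\pi2\hat I_m(Y_0+iJ_0)(m\Omega r)$, where $J_0,Y_0$ are the Bessel functions.
\end{itemize}
\end{Pro}
\begin{proof}
Let $f$ be continuous and $T$-periodic with zero mean, and let $w>0$ decrease to zero. The second mean value theorem gives
\begin{equation}\label{dir}
\Big|\int_B^\infty f(\phi-u)w(u)\,du\Big|\le T\|f\|_\infty w(B)\qquad(B>0).
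\end{equation}
Up to a constant factor, the integrand of $\partial_\phi^i\partial_r^jb$ has this form, with $f=I^{(i)}$ and
\[
w(u)=u^{-1/2}(u+2r)^{-1/2-j}\le u^{-1/2}(2r)^{-1/2-j}.
\]
So all these integrals converge locally uniformly, and we may differentiate and take Fourier coefficients under the integral sign. Splitting the integral at $u=1$ gives the bound in (i).

By \eqref{dir}, the tail of $\sqrt r\,b_\phi$ beyond $B$ is $O(B^{-1/2})$, uniformly in $r$. Hence (ii) holds with $F(\phi)=\int_0^\infty I'(\phi-u)(2u)^{-1/2}du$. Indeed, for $m\ne0$ the coefficient $\hat F_m$ is $im\Omega\hat I_m$ times a non-zero Fresnel integral.

Finally, $a(t,r)=\int_0^\infty I(t-r\cosh\eta)\,d\eta$. So (iii) is the Mehler--Sonine formula $\int_0^\infty e^{-ix\cosh\eta}d\eta=-\frac\pi2(Y_0+iJ_0)(x)$.
\end{proof}

\section{Hamiltonian formulation and reduction}\label{sec:ham}
Equation \eqref{rad} has Hamiltonian $H=\frac12v^2+V(t,r)$ on the half-plane $\Pi=\{(r,v):r>0\}$. Along its solutions,
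\begin{equation}\label{HK}
\dot H=V_t,\qquad \frac d{dt}(H-\dot r)=V_t+V_r .
\end{equation}

\begin{Lem}\label{force}
Fix $L,p_z$ and let $k$ range in a compact set. There are $M>0$ and $0<\delta_0<R$ such that, uniformly in $t$ and $k$:
\begin{itemize}
\item[(a)] $|V_t|\le M(1+V)$, and $V\to+\infty$ as $r\to0$ and as $r\to\infty$;
\item[(b)] $V_r\le M$ everywhere, $V_r\le-1$ for $r\le\delta_0$, and $V_r\to0$ as $r\to\infty$;
\item[(c)] $V_t+V_r>0$ for $r\ge R$.
\end{itemize}
\end{Lem}
\begin{proof}
We use Proposition \ref{pot}(i). As $r\to0$, both $W$ and $W_t$ are $O(r^{-1/2})$, and $W_r=O(r^{-3/2})$. Hence $V_t=O(r^{-1})$ and $V_r=-L^2r^{-3}+O(r^{-2})$, while $V\ge L^2/(2r^2)$.

As $r\to\infty$, we have $W=I_0\ln r+O(1)$ and $W_t,W_r=O(r^{-1/2})$. In the sum of the two derivatives the leading terms cancel:
\[
W_t+W_r=I_0/r+kb_r=I_0/r+O(r^{-3/2}).
\]
Therefore $V_t+V_r=(I_0^2+o(1))\,r^{-1}\ln r$.
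\end{proof}

By (a) and \eqref{HK},
\begin{equation}\label{gr}
1+H(t)\le(1+H(t_0))\,e^{M|t-t_0|}.
\end{equation}
So all solutions are global, and none reaches the wire. The time-$T$ map $P_k$ is an area and orientation preserving $C^1$ diffeomorphism of $\Pi$.

\subsection{The constant current}
We recall two classical expansions \cite[\S28]{LL1}. Let $U$ be analytic with a non-degenerate minimum at $x_0$, and put $U_j=U^{(j)}(x_0)$. The oscillation of $\ddot x=-U'(x)$ with energy $U(x_0)+e$ has period
\begin{equation}\label{per}
\tau(e)=\frac{2\pi}{\sqrt{U_2}}\Big(1+\frac{5U_3^2-3U_2U_4}{24U_2^3}\,e+O(e^2)\Big).
\end{equation}
In terms of its uniformly increasing phase $\psi$ and of the amplitude $A$ of its first harmonic, it is given by
\begin{equation}\label{lind}
\begin{gathered}
x=x_0+A\cos\psi+A^2(\alpha_0+\alpha_2\cos2\psi)+A^3\alpha_3\cos3\psi+O(A^4),\\
\alpha_2=\frac{U_3}{12U_2},\qquad \alpha_3=\frac{U_3^2+U_2U_4}{192U_2^2}.
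\end{gathered}
\end{equation}

For $k=0$ and $\rho=r/\rb$, the potential is $V_0(r)=I_0^2U_\lambda(\rho)$, where
\[
U_\lambda(\rho)=\frac{\lambda}{2\rho^2}+\frac12(\lambda+\ln\rho)^2 .
\]
Its only critical point is $\rho=1$, and there
\begin{equation}\label{Uj}
U_2=2\lambda+1,\qquad U_3=-10\lambda-3,\qquad U_4=54\lambda+11 .
\end{equation}
Thus $5U_3^2-3U_2U_4=176\lambda^2+72\lambda+12$, and
\begin{equation}\label{twist}
\tau'(0)>0\qquad\text{for every }\lambda\ge0 .
\end{equation}

\subsection{The phase of the wave as time}
Where $v<1$, we can use $\phi=t-r$ as the independent variable. Put
\[
\mathcal V(\phi,r)=V(\phi+r,r),\qquad K=\tfrac12(1-v)^2+V .
\]
Then $\dot\phi=1-v=\sqrt{2(K-\mathcal V)}$, and $\dot K=\mathcal V_r$ by \eqref{HK}. Consequently
\begin{equation}\label{phase}
\frac{dr}{d\phi}=\mathcal H_K,\qquad\frac{dK}{d\phi}=-\mathcal H_r,\qquad \mathcal H=\sqrt{2(K-\mathcal V(\phi,r))}-K=\tfrac12-H .
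\end{equation}
The current enters $\mathcal V$ only through $b(\phi,r)$. So $\mathcal H$ is $C^\infty$ in $(r,K)$ and in the parameters, although $I$ is only $C^2$.

We shall use \eqref{phase} only where $|v|\le1/2$. Since $t=\phi+r$, a solution is $T$-periodic in $\phi$ if and only if it is $T$-periodic in $t$. For $k=0$, each closed orbit has the same period in both variables. Moreover, a solution that stays close to a periodic one at equal values of $\phi$ also stays close to it at equal values of $t$.

\section{Existence of solutions with periodic radial oscillations}\label{sec:per}
In this section $L$ and $p_z$ are fixed. For $0<\delta\le\delta_0$, let $V^\delta(t,\cdot)$ be the $C^1$ function on $\RR$ that equals $V(t,\cdot)$ for $r\ge\delta$ and is affine for $r\le\delta$.

\begin{Pro}\label{bound}
Let $q\in\NN$ and let $k$ range in a compact set. There is $E_q$ such that $H\le E_q$ along every $qT$-periodic solution of \eqref{rad}. If $\delta$ is small enough, depending on $q$, every $qT$-periodic solution of $\ddot r=-V^\delta_r(t,r)$ satisfies $r>\delta$, and so solves \eqref{rad}.
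\end{Pro}
\begin{proof}
Let $r$ be a $qT$-periodic solution of either equation. Since $\ddot r\ge-M$ and $\dot r$ vanishes somewhere, we have $|\dot r|\le MqT$. The solution cannot stay in $r\le\delta_0$, where $\ddot r\ge1$. Nor can it stay in $r\ge R$, where $H-\dot r$ is strictly increasing by \eqref{HK} and Lemma \ref{force}(c).

Hence $r(t_0)\in[\delta_0,R]$ for some $t_0$, and $H(t_0)$ is bounded in terms of $q$. By \eqref{gr} we get $H\le E_q$ on $[t_0,t_0+qT]$ for as long as $r$ solves \eqref{rad}, with $E_q$ independent of $\delta$. This bound implies $r\ge|L|/\sqrt{2E_q}$. If $\delta$ is smaller than this number, the value $\delta$ is never reached.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(i)]
For $k=0$, the orbits other than the centre $(\rb,0)$ are the closed level curves of $H$. Their period is an analytic function of the energy, and by \eqref{twist} it is strictly monotone near the centre. By Proposition \ref{bound}, the fixed points of $P_0$ therefore consist of the centre and finitely many level curves.

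Any other level curve bounds a disc that is mapped onto itself with no fixed point on the boundary. The degree of $\mathrm{id}-P_0$ on this disc is $1$. It follows that the centre has index $1$ and that each curve of fixed points has index $0$.

Let $\Sigma=\{(k,\xi):k\ge0,\ P_k(\xi)=\xi\}$. By Proposition \ref{bound}, the part of $\Sigma$ over any compact interval is compact. Suppose that $k$ is bounded on the component of $(0,(\rb,0))$. By Whyburn's separation lemma, this component lies in a compact, relatively open subset $\Sigma'$ of $\Sigma$. By homotopy invariance, the slice of $\Sigma'$ at $k=0$ has total index $0$. But this slice consists of the centre and of some of the curves, so its index is $1$.

This contradiction shows that the component projects onto $[0,\infty)$. The same argument applies to $k\le0$.
\end{proof}

\begin{Rem}\label{rel}
The relativistic problem reduces to the Hamiltonian $H=\sqrt{1+p^2+2V}$, with the same $V$ \cite{GT,XXZ}. In this case
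\[
\dot p=-V_r/H\ge-M,\qquad|\dot H|\le MH,\qquad \frac d{dt}(H-p)=\frac{V_t+V_r}{H}.
\]
Also $\dot p>0$ for $r\le\delta_0$, and $p$ vanishes at the extrema of $r$. So the proof of the bound $H\le E_q$ applies with $p$ in place of $\dot r$. For $k=0$ the orbits are the same curves as before, and their periods are multiplied by $H$, so \eqref{twist} persists. Hence Theorem \ref{A}(i) holds for the relativistic equation, with no restriction on $k$.
\end{Rem}

\subsection{Subharmonic solutions}
We now fix $k$ and use two results on surface homeomorphisms.

\begin{The}[Le Calvez \cite{LC}]\label{lc}
Let $f$ be an orientation preserving homeomorphism of the plane, and $\xi$ a periodic point of least period at least $2$. Then $f$ has a fixed point $\xi_*$ such that the rotation number of $\xi$ in the annulus $\RR^2\setminus\{\xi_*\}$ is a non-zero element of $\RR/\ZZ$.
\end{The}

\begin{The}[Franks \cite{Fr88,Fr96}; see also {\cite[\S2.11]{Yan}}]\label{fr}
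Let $f$ be an area preserving homeomorphism of an open annulus of finite area, isotopic to the identity. Suppose that, for a given lift, two periodic points have rotation numbers $\rho_1<\rho_2$. Then every irreducible $p/q\in(\rho_1,\rho_2)$ is the rotation number of a point of period $q$.
\end{The}

\begin{Lem}\label{one}
For every large $q$, equation \eqref{rad} has a $qT$-periodic solution that is not $T$-periodic.
\end{Lem}
\begin{proof}
We have $V^\delta\ge0$, and $V^\delta\ge|r|$ for $r\le0$. Thus
\[
m(B)=\inf\{V^\delta(t,r):\ t\in\RR,\ |r|\ge B,\ 0<\delta\le\delta_0\}
\]
tends to $+\infty$ with $B$. Choose $B$ with $m(B)>1+2E_1$, take $q\ge8B/T$, and then take $\delta$ as in Proposition \ref{bound}. On $H^1(\RR/qT\ZZ)$ consider
\[
\mathcal A(u)=\int_0^{qT}\Big(\tfrac12\dot u^2-V^\delta(t,u)\Big)dt .
\]

Since $V^\delta_r$ is bounded, $\mathcal A$ is $C^1$ and is bounded below on the functions of zero mean. It also satisfies the Palais--Smale condition. Indeed, testing $\mathcal A'(u_j)$ with the zero-mean part of $u_j$ bounds that part. Then the bound on $\mathcal A(u_j)$ and the coercivity of $V^\delta$ bound the mean, and the compact embedding in $C^0$ gives a convergent subsequence.

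Let $w$ be the $qT$-periodic zigzag function with zero mean, slopes $\pm1$, and one maximum per period. For every $s\in\RR$, the function $w+s$ spends at most a time $4B$ per period in $[-B,B]$. Hence
\[
\mathcal A(w+s)\le\tfrac12qT-(qT-4B)m(B)\le\tfrac12qT(1-m(B))<-qTE_1 .
\]
Moreover, $\mathcal A(w+s)\to-\infty$ as $s\to\pm\infty$, and every path from $w-s$ to $w+s$ meets the functions of zero mean. The mountain pass theorem \cite{MW} gives a critical point $u$ with $\mathcal A(u)\le\max_s\mathcal A(w+s)<-qTE_1$.

By Proposition \ref{bound}, $u$ solves \eqref{rad}. If it were $T$-periodic, we would have $V(t,u)\le E_1$, and so $\mathcal A(u)\ge-qTE_1$.
\end{proof}

For two distinct solutions $r,r_*$ of \eqref{rad}, the curve $(r-r_*,\dot r-\dot r_*)$ avoids the origin and crosses the vertical axis clockwise. Over a common period, the number of zeros of $r-r_*$ is therefore twice the clockwise winding number of this curve.

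\begin{Pro}\label{sub}
Let $r_*$ be a $T$-periodic solution and $u$ a $q_0T$-periodic solution of \eqref{rad}. Suppose that $u-r_*$ has exactly $2p_0>0$ zeros in $[0,q_0T)$. Then there is a $(p,q)$-subharmonic about $r_*$ for all coprime $p,q$ with $0<p/q<p_0/q_0$.
\end{Pro}
\begin{proof}
Fix $p,q$, and let $E$ exceed the values of $H$ along $u$ and $r_*$. Take a smooth function $\chi$ with $0\le\chi'\le1$, equal to the identity on $(-\infty,E]$ and constant on $[E+1,\infty)$. The system with Hamiltonian $\chi(H)$ is
\begin{equation}\label{cut}
\dot r=\chi'(H)v,\qquad\dot v=-\chi'(H)V_r .
\end{equation}
Its vector field is supported in a compact rectangle of $\Pi$. Let $D\subset\Pi$ be a bounded open rectangle containing this one.

The time-$T$ map of \eqref{cut} is an area preserving homeomorphism of the annulus $D\setminus\{(r_*(0),\dot r_*(0))\}$, isotopic to the identity. The clockwise angle swept by $(r-r_*,v-\dot r_*)$ defines a lift. The points near $\partial D$ are fixed and have rotation number $0$, while the orbit of $u$ has rotation number $p_0/q_0$. By Theorem \ref{fr}, system \eqref{cut} has a $qT$-periodic solution $(r,v)$ for which $(r-r_*,v-\dot r_*)$ winds $p$ times.

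In particular, $v=\dot r_*$ at some time. Since $\dot v\ge-M$, periodicity gives $|v|\le MqT+\|\dot r_*\|_\infty$. Also $r=r_*$ at some time, and at that time $H$ is bounded independently of $E$. The identity $\dot H=V_t$ still holds for \eqref{cut}, so \eqref{gr} gives $H\le E'$ at all times, with $E'$ independent of $E$. If we choose $E>E'$ from the start, then $r$ solves \eqref{rad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(ii)]
Let $u$ be given by Lemma \ref{one}, and apply Theorem \ref{lc} to $P_k$ on $\Pi\cong\RR^2$. We get a $T$-periodic solution $r_*$ such that $(u-r_*,\dot u-\dot r_*)$ has non-zero winding number. Thus $u-r_*$ has zeros, and Proposition \ref{sub} applies.
\end{proof}

\section{Solutions of twist type and strong resonances}\label{sec:tw}
Let $\Psi$ be a smooth area preserving map. We call a fixed point of $\Psi$ \emph{robustly stable} if each of its neighbourhoods $\mathcal U$ contains a smaller neighbourhood $\mathcal U'$ with the following property. Every area preserving map sufficiently $C^\infty$-close to $\Psi$ has an invariant Jordan curve in $\mathcal U$ that surrounds $\mathcal U'$, and on this curve it is conjugate to an irrational rotation.

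The interior of such a curve is invariant, and a small change of the momenta is a $C^\infty$-small change of the Poincar\'e maps used below. So robust stability for one of these maps, or for an iterate, implies radial stability.

We use Moser's small twist theorem \cite{Mo} in the following form. There are $l\in\NN$ and $\eta>0$ such that, for all $\vartheta\in\RR$ and $0<|\sigma|\le1$, a smooth map
\[
\psi_1=\psi+\vartheta+\sigma\big(J+f(\psi,J)\big),\qquad J_1=J+\sigma g(\psi,J),\qquad1\le J\le2,
\]
with the intersection property and with $\|f\|_{C^l}+\|g\|_{C^l}<\eta$ has an invariant graph over the $\psi$-circle. On this graph it is conjugate to an irrational rotation.

\begin{Lem}\label{kam}
Let $\Psi_0$ be the time-$S$ map, $S\neq0$, of an analytic autonomous planar Hamiltonian system near a non-degenerate centre. Assume that the period function satisfies $\tau'(0)\ne0$.
\begin{itemize}
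\item[(a)] The centre is robustly stable for $\Psi_0$.
\item[(b)] Suppose that $S/\tau(0)\notin\frac12\ZZ\cup\frac13\ZZ$. Then every smooth area preserving map $\Psi$ sufficiently $C^3$-close to $\Psi_0$ has a unique fixed point near the centre, and this point is robustly stable.
\end{itemize}
\end{Lem}
\begin{proof}
In Birkhoff coordinates,
\[
\Psi_0(\zeta)=\mu_0(\zeta+i\beta_0|\zeta|^2\zeta)+O(|\zeta|^5),\qquad \mu_0=e^{\pm2\pi iS/\tau(0)},\quad\beta_0\neq0 .
\]
In case (b) we have $\mu_0^j\ne1$ for $j=1,2,3$. Thus the fixed point persists and is locally unique. The usual normalisation, which depends continuously on the $3$-jet, gives symplectic coordinates in which
\begin{equation}\label{nf}
\Psi(\zeta)=\mu\big(\zeta+i\beta|\zeta|^2\zeta+\gamma\bar\zeta^3\big)+O(|\zeta|^4),\qquad|\mu|=1,\quad\beta\in\RR .
\end{equation}
Here $(\beta,\gamma)$ is close to $(\beta_0,0)$, so $|\gamma|<|\beta|$. If $\mu^4\ne1$, one more change of variables removes $\gamma$ and leaves $\beta$ unchanged. In case (a), $\Psi_0$ already has the form \eqref{nf} with $\gamma=0$.

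In all cases, the quartic form $Q=\frac12\beta|\zeta|^4+\frac12\operatorname{Im}(\gamma\bar\zeta^4)$ is definite and satisfies $Q(\mu\zeta)=Q(\zeta)$. The cubic terms in \eqref{nf} are its Hamiltonian field $i\partial_{\bar\zeta}Q$. Take action-angle variables $(J,\psi)$ for $Q$, with $\psi=0$ on the positive real axis. By homogeneity, $Q=\sigma_0J^2$ with $\sigma_0\ne0$. Multiplication by $\mu$ commutes with the flow of $Q$ and with dilations, so it shifts $\psi$ by a constant $\vartheta$.

After the scaling $\zeta\to\delta\zeta$, the map \eqref{nf} becomes
\[
\psi_1=\psi+\vartheta+2\sigma_0\delta^2J+O(\delta^3),\qquad J_1=J+O(\delta^3),\qquad 1\le J\le2,
\]
with remainders estimated in $C^l$. Fix $\delta$ small. Then Moser's theorem applies to this map, and to every area preserving map close enough to it. The intersection property holds because the maps preserve area on a whole disc.
\end{proof}

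\subsection{Proof of Theorem \ref{B}}
In \eqref{phase}, put $\rho=r/\rb$, $y=K-\frac12-V_0(\rb)$ and $s=\phi/\rb$. The new system is $T/\rb$-periodic in $s$, and its Hamiltonian is
\[
\sqrt{1+2y-2I_0^2\big(U_\lambda(\rho)-U_\lambda(1)\big)-2I_0(\lambda+\ln\rho)kb-k^2b^2}\;-\;y,
\]
where $b=b(\rb s,\rb\rho)$. Let $\mathcal H_\lambda$ denote this Hamiltonian for $k=0$. It is analytic near $(1,0)$, jointly with $\lambda\in[0,\Lambda]$. It has a centre at $(1,0)$ with frequency $\rb\omega=I_0\sqrt{1+2\lambda}$, and $\tau'(0)\ne0$ by \eqref{twist}.

Put $k'=|k|/\sqrt{\rb}$. By Proposition \ref{pot}(i), the function $kb$ and each of its $\rho$-derivatives are $O(k')$ near $\rho=1$, uniformly in $s$ and $\rb$. So, for small $k'$, the Hamiltonian is $\mathcal H_\lambda+O(k')$ in every $C^l$ norm in $(\rho,y)$. Let $\Phi$ be its map from $s=0$ to $s=T/\rb$.

\smallskip
(i) Apply Lemma \ref{kam}(a) to the map $\Phi$ for $k=0$. For small $k$ and nearby momenta we get an invariant disc, which lies in a prescribed neighbourhood of $(1,0)$ and contains a fixed smaller one. This gives the confinement. Brouwer's theorem gives the periodic solution.

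\smallskip
(ii) Let $N=\lceil1/(8\nu)\rceil$. Then either $N=1$ and $\nu\ge1/8$, or $N\nu\in[1/8,1/4)$. In both cases $(\lambda,N\nu)$ belongs to the compact set
\[
[0,\Lambda]\times\big\{x\in[\tfrac18,\Lambda+1]:\ \operatorname{dist}(x,\mathcal R)\ge\min(d,\tfrac1{12})\big\}.
\]
Let $\Psi_0$ be the time-$S$ map of $\mathcal H_\lambda$, where
\[
S=\frac{NT}{\rb}=\frac{2\pi N\nu}{I_0\sqrt{1+2\lambda}} .
\]
It depends only on $(\lambda,N\nu)$, and it does so continuously. It satisfies the hypothesis of Lemma \ref{kam}(b), because $S/\tau(0)=N\nu$.

Since $S$ is bounded, Gronwall's inequality for the system and its variational equations gives $\|\Phi^N-\Psi_0\|_{C^3}=O(k')$. By compactness there is $\varepsilon>0$ such that Lemma \ref{kam}(b) applies to $\Psi=\Phi^N$ whenever $k'\le\varepsilon$. So $\Phi^N$ has a locally unique, robustly stable fixed point $\xi_*$.

The inverse of $\mathrm{id}-D\Psi_0(1,0)$ is uniformly bounded, so $\xi_*=(1,0)+O(k')$. By Gronwall's inequality, the solution through $\xi_*$ stays within $O(k')$ of $(1,0)$. In particular $\Phi(\xi_*)$ is a nearby fixed point of $\Phi^N$, and uniqueness gives $\Phi(\xi_*)=\xi_*$. The solution is therefore $T$-periodic and radially stable. It satisfies \eqref{est}, since $1-\dot r$ is the square root appearing in the Hamiltonian.

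Finally, each invariant curve carries solutions $r=f(\Theta+\phi\varpi)$, where $f$ is continuous on the $2$-torus and $\varpi$ is a frequency vector. Since $t=\phi+r$ increases with $\phi$, the map $\Theta\mapsto\Theta+f(\Theta)\varpi$ is a homeomorphism of the torus. Composing $f$ with its inverse shows that $r$ is quasiperiodic in $t$. \qed

\begin{Rem}
Applied on two disjoint annuli, the proof of Lemma \ref{kam} gives invariant curves with different rotation numbers. By the Poincar\'e--Birkhoff theorem, there are periodic solutions between them that cross the stable solution. By Proposition \ref{sub}, the stable solution can then serve as $r_*$ in Theorem \ref{A}(ii).
\end{Rem}

\subsection{Proof of Theorem \ref{C}}
Here $I$ is smooth, and we return to the time $t$. In Birkhoff coordinates for the constant current, the system is $\dot\zeta=i\partial_{\bar\zeta}H$, with
\[
H=Z(|\zeta|^2)+kH_1(t,\zeta)+O(k^2),\qquad H_1=(p_z+I_0\ln r)\,a(t,r).
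\]
We have $Z'(0)=\omega$, and $Z''(0)\ne0$ by \eqref{twist}. Let $h_n(t)$ be the coefficient of $\bar\zeta^n$ in the Taylor series of $H_1$, and put
\[
\gamma_n=\int_0^Th_n(t)e^{-in\omega t}dt .
\]

\begin{Lem}
Under the hypotheses of Theorem \ref{C}, $\gamma_n\ne0$.
\end{Lem}
\begin{proof}
Put $\kappa=m\Omega\rb$, $g(\rho)=(Y_0+iJ_0)(\kappa\rho)$ and $G=(\lambda+\ln\rho)g$. Since $n\omega=m\Omega$, Proposition \ref{pot}(iii) shows that $\gamma_n$ is a non-zero multiple of the coefficient of $\bar\zeta^n$ in $G$.

Restrict $G$ to the circles $|\zeta|=\text{const}$, which are the oscillations \eqref{lind}. This coefficient is then seen to be a non-zero multiple of the coefficient $c_n$ of $A^n\cos n\psi$ in $G(\rho)$. With all derivatives taken at $\rho=1$,
\[
c_1=G',\qquad c_2=\alpha_2G'+\tfrac14G'',\qquad c_3=\alpha_3G'+\tfrac12\alpha_2G''+\tfrac1{24}G''' .
\]
Bessel's equation $g''+g'/\rho+\kappa^2g=0$ gives
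\begin{gather*}
G'=g+\lambda g',\qquad G''=-(1+\lambda\kappa^2)g+(2-\lambda)g',\\
G'''=(2-3\kappa^2+\lambda\kappa^2)g+(2\lambda-6-\lambda\kappa^2)g' .
\end{gather*}
The Wronskian of $J_0$ and $Y_0$ never vanishes, so $g(1)$ and $g'(1)$ are linearly independent over $\RR$. It therefore suffices to find one non-zero real coefficient in each $c_n$. For $c_1$ this is clear.

By \eqref{Uj}, $u_3=-U_3/U_2\in(3,5)$ and $u_4=U_4/U_2\in(11,27)$. The coefficient of $g$ in $4c_2$ is $-(u_3/3+1+\lambda\kappa^2)$, which is negative.

For $c_3$, put $X=(u_3^2+u_4)/8+u_3+2$, so that $0<X<27/2$. Then
\[
24c_3=\big[X+\kappa^2\big((u_3+1)\lambda-3\big)\big]g+\big[\lambda X-2u_3-6-\lambda\kappa^2\big]g' .
\]
If $\lambda\ge3/4$, the first bracket is positive. If $\lambda<3/4$, the second is less than $81/8-12<0$.
\end{proof}

\noindent\emph{The case $n=1$.} With $\beta=TZ''(0)$, variation of constants gives
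\[
P_k(\zeta)=\zeta+i\big(\beta|\zeta|^2\zeta+k\gamma_1\big)+O\big(|\zeta|^5+|k||\zeta|+k^2\big).
\]
Hence every small fixed point is $O(|k|^{1/3})$. Define $\zeta_0\neq0$ by $\beta|\zeta_0|^2\zeta_0=-\gamma_1$, and put $\zeta=\zeta_0k^{1/3}w$. The map becomes
\begin{equation}\label{euler}
w\mapsto w+i\eta\,(|w|^2w-1)+O(|\eta|^{3/2}),\qquad\eta=\beta|\zeta_0|^2|k|^{2/3},
\end{equation}
in every $C^l$ norm on bounded sets. The only zero of $|w|^2w-1$ is $w=1$, and it is non-degenerate. So the fixed point is unique and tends to $1$, which gives the order $|k|^{1/3}$.

The map \eqref{euler} is an Euler step for $\dot w=i(|w|^2w-1)$. Therefore, for fixed $S>0$, its iterate of order $\lfloor S/|\eta|\rfloor$ converges in $C^3$ near $w=1$ to the time-$(\pm S)$ map of this system. If $S$ is small, Lemma \ref{kam}(b) gives the stability, provided that $\tau'(0)\ne0$ at the centre $w=1$.

To check this, note that the Hamiltonian is $Q=\frac14|w|^4-\operatorname{Re}w$. The function $J=\frac12|w|^2$ satisfies $\dot J^2=(\operatorname{Im}w)^2=2J-(J^2-Q)^2$. On the level $Q=-\frac34+e$, with $J=\frac12+x$, this reads
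\[
\tfrac12\dot x^2-ex+(\tfrac32-e)x^2+x^3+\tfrac12x^4=e-\tfrac12e^2 .
\]
The potential on the left has its minimum at $x=e/3+O(e^2)$. There its value is $O(e^2)$, and its derivatives of order $2$, $3$, $4$ are $3+O(e^2)$, $6+O(e)$, $12$. By \eqref{per}, the period is $\frac{2\pi}{\sqrt3}(1+e/9+O(e^2))$. This proves (i).

\smallskip
\noindent\emph{The cases $n=2,3$.} Now $\mu=e^{i\omega T}\ne1$. The implicit function theorem gives a locally unique $T$-periodic solution $\zeta_k(t)=O(k)$, smooth in all the parameters. Translate it to the origin.

The translation removes the linear terms of $H$. To first order in $k$, the only other terms it adds come from $Z$, and they are monomials $\zeta^j\bar\zeta^l$ with $|j-l|=1$. So the coefficients of $|\zeta|^2$, $\bar\zeta^2$ and $\bar\zeta^3$ are unchanged to first order. By variation of constants, the coefficient of $\bar\zeta^{n-1}$ in the Poincar\'e map is
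\begin{equation}\label{res}
in\mu k\gamma_n+O(k^2).
\end{equation}

Let $n=2$. The coefficient of $|\zeta|^2$ in $H_1$ has zero mean in $t$, because $a$ does. So the linearised map is $\zeta\mapsto-(\zeta+2ik\gamma_2\bar\zeta)+O(k^2)$. Its eigenvalues are $-1\pm2|k\gamma_2|+O(k^2)$, which proves (ii).

Let $n=3$, and consider the admissible triplets $(\ell\rb,\ell L,p_z-I_0\ln\ell)$. For $k=0$, the trace of the linearised map is $2\cos(2\pi\nu/\ell)$, and its derivative at $\ell=1$ is not zero. So there is $\ell(k)=1+O(k)$ for which the trace is exactly $-1$.

For these momenta, a linear change of variables $\mathrm{id}+O(k)$ turns the linear part into $\zeta\mapsto\mu\zeta$. The quadratic terms vanish for $k=0$, so this change alters them only by $O(k^2)$. Thus \eqref{res} still holds. Since $1+\mu+\mu^2=0$, the third iterate of the map is
\[
\zeta\mapsto\zeta+3\Gamma\bar\zeta^2+O(|\zeta|^3),\qquad \Gamma=3ik\gamma_3+O(k^2)\ne0 .
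\]
Under this iterate, $\operatorname{Re}(\bar\Gamma\zeta^3)$ increases by $9|\Gamma|^2|\zeta|^4+O(|\zeta|^5)$. Every orbit that starts with $\operatorname{Re}(\bar\Gamma\zeta^3)>0$ therefore leaves a fixed neighbourhood of the origin. This proves (iii). \qed

\section{Escaping motions}\label{sec:esc}
\begin{proof}[Proof of Theorem \ref{D}]
We use Wa\.zewski's shooting argument. Along a solution, $\phi=t-r$ satisfies $\ddot\phi=V_r(t,t-\phi)$. By Proposition \ref{pot},
\begin{equation}\label{surf}
V_r(t,t-\phi)=-\frac{\ln t}{\sqrt t}\big(kI_0F(\phi)+o(1)\big)\qquad(t\to+\infty),
\end{equation}
uniformly for bounded $\phi$.

The function $F$ is periodic and takes both signs. So there are $\phi_1<\phi_2$ with $kI_0F(\phi_1)>0>kI_0F(\phi_2)$. If $t_0$ is large and $t\ge t_0$, then $\ddot\phi<0$ when $\phi=\phi_1$, and $\ddot\phi>0$ when $\phi=\phi_2$. Consequently, a solution that reaches the boundary of the strip $\phi_1<\phi<\phi_2$ from inside does so with $\dot\phi\ne0$.

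Fix $\phi(t_0)\in(\phi_1,\phi_2)$. For $j=1,2$, let $\mathcal O_j$ be the set of velocities $\dot\phi(t_0)$ for which the solution first leaves the strip through $\phi=\phi_j$. The two sets are disjoint. They are open, because the exits are transversal. They are non-empty, because $\ddot\phi$ is bounded in the strip. Since $\RR$ is connected, some velocity belongs to neither set.

The corresponding solution stays in the strip for all $t\ge t_0$, so $r=t+O(1)$. As $\phi$ is bounded and $\ddot\phi\to0$ by \eqref{surf}, we get $\dot\phi\to0$. Finally, $\dot z=W=I_0\ln t+O(1)$. Different values of $\phi(t_0)$ give different solutions.
\end{proof}

\section{Conclusions}
Radially periodic and subharmonic motions exist for every amplitude of the current and all momenta with $L\neq0$. The periodic motion near a helix is stable for small amplitudes outside the set $\mathcal R$, and this set cannot be reduced. Far from the wire, stable motions survive for every amplitude. The confinement of all motions is lost as soon as the current oscillates.

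Two questions are left open. First, Theorem \ref{A}(ii) covers only rational rotation numbers. Generalized quasiperiodic motions with every small irrational frequency are stated for small $k$ in \cite[Theorem 2]{GM}. We do not obtain them for arbitrary $k$: our quasiperiodic motions all lie near a stable periodic one. Second, Theorem \ref{C} does not decide stability when $\hat I_m=0$, nor when $n=3$ and the momenta are kept fixed.

\begin{thebibliography}{99}
\bibitem{ALP} J. Aguirre, A. Luque, D. Peralta-Salas, Motion of charged particles in magnetic fields created by symmetric configurations of wires, Physica D 239 (2010).
\bibitem{BZ} A. Boscaggin, F. Zanolin, Subharmonic solutions for nonlinear second order equations in presence of lower and upper solutions, Discrete Contin. Dyn. Syst. 33 (2013).
\bibitem{FL} A. Fonda, A. C. Lazer, Subharmonic solutions of conservative systems with nonconvex potentials, Proc. Amer. Math. Soc. 115 (1992).
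\bibitem{FMZ} A. Fonda, R. Man\'asevich, F. Zanolin, Subharmonic solutions for some second-order differential equations with singularities, SIAM J. Math. Anal. 24 (1993).
\bibitem{Fr88} J. Franks, Generalizations of the Poincar\'e--Birkhoff theorem, Ann. of Math. 128 (1988), 139--151; erratum, ibid. 164 (2006), 1097--1098.
\bibitem{Fr96} J. Franks, Area preserving homeomorphisms of open surfaces of genus zero, New York J. Math. 2 (1996), 1--19.
\bibitem{GM} M. Garz\'on, S. Mar\`o, Motions of a charged particle in the electromagnetic field induced by a non-stationary current, arXiv:2103.05396 (2021).
\bibitem{GT} M. Garz\'on, P. J. Torres, Periodic dynamics in the relativistic regime of an electromagnetic field induced by a time-dependent wire, J. Differential Equations 362 (2023), 173--197.
\bibitem{GP} F. G. Gasc\'on, D. Peralta-Salas, Motion of a charge in the magnetic field created by wires: impossibility of reaching the wires, Phys. Lett. A 333 (2004).
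\bibitem{KD} T. Katsouleas, J. M. Dawson, Unlimited electron acceleration in laser-driven plasma waves, Phys. Rev. Lett. 51 (1983).
\bibitem{LL1} L. D. Landau, E. M. Lifshitz, \emph{Mechanics}, Pergamon, 1976.
\bibitem{LL2} L. D. Landau, E. M. Lifshitz, \emph{The Classical Theory of Fields}, Pergamon, 1975.
\bibitem{LS} A. C. Lazer, S. Solimini, On periodic solutions of nonlinear differential equations with singularities, Proc. Amer. Math. Soc. 99 (1987).
\bibitem{LC} P. Le Calvez, Pourquoi les points p\'eriodiques des hom\'eomorphismes du plan tournent-ils autour de certains points fixes?, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008), 141--176.
\bibitem{Mar} A. P. Markeev, Stability of a canonical system with two degrees of freedom in the presence of resonance, J. Appl. Math. Mech. 32 (1968).
\bibitem{MW} J. Mawhin, M. Willem, \emph{Critical Point Theory and Hamiltonian Systems}, Springer, 1989.
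\bibitem{Mo} J. Moser, On invariant curves of area-preserving mappings of an annulus, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1962), 1--20.
\bibitem{Or} R. Ortega, Periodic solutions of a Newtonian equation: stability by the third approximation, J. Differential Equations 128 (1996).
\bibitem{Ra} P. H. Rabinowitz, Some global results for nonlinear eigenvalue problems, J. Funct. Anal. 7 (1971).
\bibitem{SM} C. L. Siegel, J. Moser, \emph{Lectures on Celestial Mechanics}, Springer, 1971.
\bibitem{XXZ} K. Xie, P. Xu, Z. Zheng, Countable periodic solutions of the Lorentz force equation under a time-dependent current, arXiv:2603.02839 (2026).
\bibitem{Yan} J. Yan, Existence of periodic points near an isolated fixed point with Lefschetz index 1 and zero rotation for area preserving surface homeomorphisms, arXiv:1409.3752.
\end{thebibliography}
\end{document}
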